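\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\ldim}{ldim}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\enspace\itshape\ignorespaces}{\par}

\begin{document}

\title{Short proofs for boolean dimension and local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boolean dimension and local dimension are two relaxations of the dimension of a poset.
Trotter and Walczak found exactly when a bound on one of these three parameters forces a bound on another.
The hard part of their theorem is that local dimension $3$ forces bounded boolean dimension and local dimension $4$ does not.
We give a self-contained proof of the whole theorem with simpler arguments for both of these statements.
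The first follows by cutting a linear extension greedily into intervals, which also lowers the bound from $8443$ to $14$.
For the second, a recursive construction is replaced by a poset defined by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Dimension}

Let $P=(X,{\leq})$ be a finite non-empty poset.
A \emph{realizer} of $P$ is a non-empty family of linear extensions whose intersection is $\leq$.
Dushnik and Miller \cite{DM41} defined the \emph{dimension} $\dim P$ as the least size of a realizer.
They showed that it is unbounded on the \emph{standard examples} $S_k$, which have elements $a_1,\ldots,a_k,b_1,\ldots,b_k$ and strict comparabilities $a_i<b_j$ for $i\neq j$ only.

A \emph{cover} is a pair $x<y$ with no element strictly in between, and the covers are the edges of the \emph{cover graph}.
Kříž and Nešetřil \cite{KN91} proved that cover graphs of posets of dimension $2$ have unbounded chromatic number.
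Stronger forms of this result appear in \cite{CPST09,Dam26,JKL25,Tom26}.
Trotter and Wang \cite{TW14} built on it to obtain graphs of large chromatic number whose incidence posets have dimension at most $4$.

\subsection*{Boolean dimension}

Linear orders ${\leq_1},\ldots,{\leq_d}$ on $X$ assign to each pair $x,y\in X$ its \emph{type}
\[\alpha(x,y)=\bigl((x\leq_1y),\ldots,(x\leq_dy)\bigr)\in\{0,1\}^d.\]
They form a \emph{boolean realizer} of $P$ if some function $\phi\colon\{0,1\}^d\to\{0,1\}$ satisfies
\[x\leq y\iff\phi(\alpha(x,y))=1\qquad\text{for all }x,y\in X.\]
The least possible $d\geq1$ is the \emph{boolean dimension} $\bdim P$.
Taking a conjunction for $\phi$ shows that $\bdim P\leq\dim P$.
The notion comes from Gambosi, Nešetřil, and Talamo \cite{GNT90} and, in this form, from Nešetřil and Pudlák \cite{NP89}.
Unlike dimension, it is bounded in terms of the tree-width of the cover graph \cite{FMM20}.

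\subsection*{Local dimension}

A \emph{partial linear extension} of $P$ is a linear extension of a subposet.
A \emph{local realizer} is a family of partial linear extensions, called \emph{gadgets}, such that whenever $x\not\leq y$, some gadget contains both elements and puts $y$ before $x$.
We write $T(x)$ for the set of gadgets containing $x$.
The \emph{width} of the local realizer is $\max_x|T(x)|$, and the least possible width is the \emph{local dimension} $\ldim P$, introduced by Ueckerdt \cite{Uec}.
Realizers are local realizers, so $\ldim P\leq\dim P$.
Local dimension is not bounded in terms of the tree-width of the cover graph \cite{BPS+20}, nor is it bounded on planar posets \cite{BGT20}.

\subsection*{Results}

Trotter and Walczak \cite{TW17} compared the three parameters in the following six statements.
Of these, A goes back to \cite{GNT90}, and C to \cite{DM41,GNT90,Uec}.
\begin{enumerate}[label=\textup{\textbf{\Alph*.}},noitemsep,leftmargin=*]
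\itshape
\item If\/ $\bdim P\leq3$, then\/ $\dim P=\bdim P$.
\item If\/ $\ldim P\leq2$, then\/ $\dim P=\ldim P$.
\item We have\/ $\dim S_k=k$ for\/ $k\geq2$, $\ldim S_k=3$ for\/ $k\geq3$, and\/ $\bdim S_k=4$ for\/ $k\geq4$.
\item For every\/ $d$, some poset\/ $P$ has\/ $\bdim P=4$ and\/ $\ldim P>d$.
\item If\/ $\ldim P\leq3$, then\/ $\bdim P\leq14$.
\item For every\/ $d$, some poset\/ $P$ has\/ $\ldim P=4$ and\/ $\bdim P>d$.
\end{enumerate}
Their bound in E is $8443$.
Statements E and F are quoted in later work \cite{BPS+20}, F as recently as in \cite{DHM+26}, but we know of no proofs other than the original ones.
Our contribution is a simpler proof of each.
For A--D, which already have short proofs, we include essentially the arguments of \cite{TW17} to make the account complete.

The original proof of E numbers the occurrences of each element, defines an auxiliary graph from these numbers, bounds its chromatic number using a lemma of McGuinness \cite{McG96}, and then treats each pair of colors separately.
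We need no graph and no coloring.
The point is that on the whole interval between two incomparable elements, four gadgets account for all but at most one occurrence of each element.
What remains of McGuinness's method is the idea of cutting a linear order greedily into intervals.

The original proof of F builds a digraph of large chromatic number, two linear orders on its edges, and the gadgets by one simultaneous recursion.
It then checks in four cases that the resulting relation is transitive.
We keep from \cite{TW17} the use of edges as elements with one gadget per vertex, and also the final coloring argument.
The new observation is that the cover graph of \emph{any} poset of dimension $2$ can serve as the digraph.
The order is then given by a one-line formula, and transitivity is immediate.
This reduces F to the theorem of Kříž and Nešetřil, which we prove in two paragraphs using an explicit set of points.
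Digit expansions have been used for related planar coloring problems in \cite{CPST09,PT10}.

The only result used without proof is Ramsey's theorem \cite{Ram30}, which \cite{TW17} also needs for D: for all positive integers $k,h,r$ and all sufficiently large $n$, every $r$-coloring of the $k$-subsets of $[n]=\{1,\ldots,n\}$ is constant on the $k$-subsets of some $h$-subset.

\section{Proofs}

We write $x\parallel y$ when $x$ and $y$ are incomparable, and $\leq^\star$ denotes a fixed linear extension of $P$.
We use four elementary facts.
The third is folklore, and the others are also used in \cite{TW17}.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt,leftmargin=*,widest=iii]
\item\label{f:share}
If $x\parallel y$, then $|T(x)\cap T(y)|\geq2$, since the pair must appear in both orders.
\item\label{f:between}
If $u\leq^\star x\leq^\star v$ and $u\parallel v$, then $x\parallel u$ or $x\parallel v$, since otherwise $u\leq x\leq v$.
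\item\label{f:extend}
A partial linear extension extends to any larger subposet.
Indeed, a missing element $z$ can be inserted, because the listed elements below $z$ precede the listed elements above $z$.
\item\label{f:blocks}
Given pairwise disjoint linearly ordered \emph{blocks} in $X$, there are two linear orders on $X$ such that $y$ precedes $x$ in both exactly when $y$ precedes $x$ in some block.
To get them, make each unused element a block, and list the blocks once forwards and once backwards, keeping the order inside each block.
\end{enumerate}

\begin{statement}{A}
If\/ $\bdim P\leq3$, then\/ $\dim P=\bdim P$.
\end{statement}

\begin{proof}
Given a boolean realizer of size $d\leq3$, we show that $\dim P\leq d$.
Reflexivity gives $\phi(1,\ldots,1)=1$, so $x<y$ whenever all the orders put $x$ before $y$.
This settles $d=1$.
For $d=2$, let $\leq_3$ be a copy of $\leq_2$.
Say that a pair has \emph{class} $i$ if $\leq_i$ disagrees on it with the other two orders.
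The class determines the set $\{\alpha(x,y),\alpha(y,x)\}$.
Hence, if $J$ is the set of classes of incomparable pairs, then every pair with class in $J$ is incomparable.

If $J=\{1,2,3\}$, then $d=3$ and the three orders are a realizer.
If $J=\emptyset$, then $P$ is a chain.
Otherwise, by symmetry, $J=\{1\}$ or $J=\{1,2\}$.
The incomparable pairs are then oriented by the transitive relation ${<_1}\cap{>_2}\cap{>_3}$ or ${<_1}\cap{>_2}$, respectively.
As in \cite{DM41}, add this relation or its reverse to $<$.
Each of the two resulting tournaments is a union of two transitive relations, so it has no directed triangle and is a linear order.
These two orders realize $P$.
\end{proof}

\begin{statement}{B}
If\/ $\ldim P\leq2$, then\/ $\dim P=\ldim P$.
\end{statement}

\begin{proof}
By \ref{f:share}, width $1$ makes $P$ a chain, and width $2$ makes $T$ constant on each component of the graph of incomparable pairs.
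In the latter case, each component is realized by the restrictions of at most two gadgets.
By \ref{f:between}, the components are intervals of $\leq^\star$, so their realizers can be concatenated to give $\dim P\leq2$.
\end{proof}

\begin{statement}{C}
We have\/ $\dim S_k=k$ for\/ $k\geq2$, $\ldim S_k=3$ for\/ $k\geq3$, and\/ $\bdim S_k=4$ for\/ $k\geq4$.
\end{statement}

\begin{proof}
A linear extension puts $b_i$ before $a_i$ for at most one $i$, so $\dim S_k\geq k$.
For a realizer of size $k$, let the $i$th order list the $a_j$ with $j\neq i$, then $b_i$, then $a_i$, and then the other $b_j$.

The two lists $a_1,\ldots,a_k,b_1,\ldots,b_k$ and $a_k,\ldots,a_1,b_k,\ldots,b_1$, together with the $k$ disjoint lists $b_i,a_i$, form a local realizer of width $3$.
Replacing the short lists by the two orders from \ref{f:blocks} gives a boolean realizer with $\phi=\alpha_1\wedge\alpha_2\wedge(\alpha_3\vee\alpha_4)$.
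The matching lower bounds follow from A and B.
\end{proof}

\begin{statement}{D}
For every\/ $d$, some poset\/ $P$ has\/ $\bdim P=4$ and\/ $\ldim P>d$.
\end{statement}

\begin{proof}
We may assume that $d\geq3$.
Let $P$ consist of the vertices and edges of the complete graph on $[n]$, each edge lying above its two ends.
Assigning each edge to its smaller end splits $P$ into groups, one for each vertex.
Let $\leq_1$ list the groups one after another, each starting with its vertex.
Obtain $\leq_2$ by reversing the order of the groups and the order of the edges in each group.
Then $x$ precedes $y$ in both orders exactly when $x$ is the smaller end of the edge $y$.
Define $\leq_3$ and $\leq_4$ likewise for larger ends.
The function $(\alpha_1\wedge\alpha_2)\vee(\alpha_3\wedge\alpha_4)$ shows that $\bdim P\leq4$.

Suppose that $P$ has a local realizer of width at most $d$, and list each $T(x)$ as $g_1(x),g_2(x),\ldots$\,.
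Color each triple $i<j<k$ by a pair $(p,q)$ such that $g_p(j)=g_q(ik)$ and this gadget puts $ik$ before $j$.
For large $n$, Ramsey's theorem gives $i<j<k<\ell$ whose triples all have one color $(p,q)$.
Then
\[g_q(ik)=g_p(j)=g_q(i\ell)=g_p(k)=g_q(j\ell),\]
and in this gadget $ik<j<j\ell<k<ik$, which is impossible.
So $\dim P\geq\ldim P>d\geq3$, and A gives $\bdim P=4$.
\end{proof}

\begin{statement}{E}
If\/ $\ldim P\leq3$, then\/ $\bdim P\leq14$.
\end{statement}

\begin{proof}
Fix a local realizer of width at most $3$.
Call an interval $I$ of $\leq^\star$ \emph{good} if there is a set $K$ of at most four gadgets such that $|T(x)\setminus K|\leq1$ for all $x\in I$.
Singletons are good, and so are subintervals of good intervals.
By \ref{f:share} and \ref{f:between}, an interval with incomparable ends $u$ and $v$ is good, with $K=T(u)\cup T(v)$.

Cut $\leq^\star$ from left to right into good intervals $I_1,\ldots,I_m$, each as long as possible, and let $K_1,\ldots,K_m$ be their sets of gadgets.
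Any two incomparable elements lie in the same interval or in consecutive ones.
Otherwise, the good interval between them would contain some $I_j$ and the next element, and $I_j$ could have been longer.

Put $I_j=K_j=\emptyset$ for $j\notin[m]$, and let $W_j=I_{j-1}\cup I_j\cup I_{j+1}$ for $0\leq j\leq m+1$.
By \ref{f:extend}, we can choose four linear extensions of $W_j$ such that each gadget in $K_j$, restricted to $W_j$, is contained in one of them.
The sets $W_j$ with $j$ in a fixed residue class modulo $3$ partition $X$ into intervals of $\leq^\star$.
Concatenating their first extensions, their second extensions, and so on, gives four linear extensions of $P$.
The three residue classes thus give linear extensions ${\leq_1},\ldots,{\leq_{12}}$.

Next, for each $j$, delete the elements of $I_j$ from the gadgets in $K_j$.
Every element now survives in at most one gadget.
Apply \ref{f:blocks} to what is left of the gadgets to get $\leq_{13}$ and $\leq_{14}$, and let
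\[\phi=\alpha_1\wedge\cdots\wedge\alpha_{12}\wedge(\alpha_{13}\vee\alpha_{14}).\]
If $x\leq y$, then no linear extension or gadget puts $y$ before $x$, so $\phi(\alpha(x,y))=1$.
If $y<x$, then $\alpha_1=0$.
Finally, let $x\parallel y$, and take an original gadget $g$ that puts $y$ before $x$.
If both elements survive in $g$, then $\alpha_{13}=\alpha_{14}=0$.
If not, then $g\in K_j$ for some $j$ such that $I_j$ contains $x$ or $y$.
In that case both elements lie in $W_j$, so one of $\alpha_1,\ldots,\alpha_{12}$ is $0$.
\end{proof}

\begin{statement}{F}
For every\/ $d$, some poset\/ $P$ has\/ $\ldim P=4$ and\/ $\bdim P>d$.
\end{statement}

\begin{proof}
We may assume that $d\geq14$, so by E it suffices to achieve $\ldim P\leq4$ and $\bdim P>d$.
For points $u,v$ in the plane, write $u\prec v$ if $u$ is strictly smaller than $v$ in both coordinates.
Given a finite set $V$ of points, let $E$ be its set of covers, that is, of pairs $uv$ in $V$ with $u\prec v$ such that no $w\in V$ satisfies $u\prec w\prec v$.

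\smallskip\noindent\emph{The points.}
Let $k=2^{2^{2^d}}$.
We first find $V$ such that every $k$-coloring of $V$ has a monochromatic cover.
For possibly empty sets $L,R\subseteq[n]$, write $L<R$ if every element of $L$ is less than every element of $R$.
Let $V$ consist of the points
\[p(L,R)=\Bigl(\,\sum_{i\in L}2^{-i},\ -\sum_{i\in R}2^i\Bigr)\qquad\text{with }L<R.\]
If $A<B<C<D$ are subsets of $[n]$ with $B$ and $C$ non-empty, then
\begin{equation}\label{eq:cover}
u=p(A,B\cup D)\quad\text{and}\quad v=p(A\cup C,D)\quad\text{form a cover }uv.
\end{equation}
To see this, let $t=\max B$.
Every point $p(L,R)$ of $V$ has its first coordinate in $2^{-t}\mathbb{Z}$ (if $L\subseteq[t]$) or its second coordinate in $2^{t+1}\mathbb{Z}$ (otherwise).
So no point of $V$ lies in the interior of a cell of the grid $2^{-t}\mathbb{Z}\times2^{t+1}\mathbb{Z}$.
The point $p(A,D)$ is the upper left corner of such a cell.
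Since $0<\sum_{i\in B}2^i<2^{t+1}$ and $0<\sum_{i\in C}2^{-i}<2^{-t}$, the point $u$ is inside the left side of this cell and $v$ is inside its top side.
This proves \eqref{eq:cover}.

Now color $V$ with $k$ colors.
Label each $k$-subset $\{s_1<\cdots<s_k\}$ of $[n]$ by $(c_0,\ldots,c_k)$, where $c_i$ is the color of $p(\{s_1,\ldots,s_i\},\{s_{i+1},\ldots,s_k\})$.
With $n$ large enough in terms of $k$, Ramsey's theorem gives a $2k$-set $H$ whose $k$-subsets all have the same label.
In this label, $c_i=c_j$ for some $i<j$.
Choose $A<B<C<D$ in $H$ of sizes $i$, $j-i$, $j-i$, and $k-j$.
The ends of the cover \eqref{eq:cover} have colors $c_i$ and $c_j$, as required.

\smallskip\noindent\emph{The poset.}
Define $P$ on the ground set $E$ by
\[uv<xy\iff u\prec x\ \text{ and }\ v\neq x.\]
This relation is irreflexive.
It is also transitive: $uv<xy<zw$ gives $u\prec x\prec z$, and then $v\neq z$ because $uv$ is a cover.

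Number the covers.
If the $i$th cover starts at the point $(a,b)$, give it the two keys $(a,-b,i)$ and $(b,-a,-i)$.
Sorting lexicographically by each key gives two linear orders on $E$.
Ties are broken in opposite ways, so $uv$ precedes $xy$ in both orders exactly when $u\prec x$.
In particular, both are linear extensions of $P$.
Add one gadget for each $v\in V$, listing first the covers that start at $v$ and then those that end at $v$.
These covers form an antichain in $P$ (for two covers $uv$ and $u'v$, we cannot have $u\prec u'$), so the list is a partial linear extension.
If $uv\not\leq xy$, then either $u\not\prec x$ and one of the two linear extensions puts $xy$ before $uv$, or $v=x$ and the gadget of $v$ does.
We thus have a local realizer of width $4$.

\smallskip\noindent\emph{The lower bound.}
Suppose that $P$ has a boolean realizer of size at most $d$.
As in \cite{TW17}, we apply the arc-coloring argument of \cite{HE72} twice.
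For $uv\in E$ and for $u\in V$, put
\[\beta(uv)=\{\alpha(uv,vw)\colon vw\in E\},\qquad\gamma(u)=\{\beta(uv)\colon uv\in E\}.\]
The coloring $\gamma$ takes at most $k$ values, so $\gamma(u)=\gamma(v)$ for some cover $uv$.
Hence $\beta(uv)=\beta(vw)$ for some cover $vw$, and hence $\alpha(uv,vw)=\alpha(vw,wx)$ for some cover $wx$.
Since each order of the realizer is transitive, this common type is also $\alpha(uv,wx)$.
But $uv\not\leq vw$ and $uv<wx$, so $\phi$ takes both values $0$ and $1$ on it, a contradiction.
\end{proof}

\end{document}
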